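\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\EO}{\operatorname{EO}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\paul}{\widehat\rho}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\mathsf T}}

\begin{document}

\title{On the error in Pauling's residual entropy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pauling's estimate is a lower bound for the number of Eulerian orientations of a graph. We determine the order of its error for every graph with even degrees. The logarithm of the ratio between the true number and the estimate lies within an absolute constant factor of a weighted count of closed trails, and also of a quantity computed from the spanning trees. For minimum degree $\delta$ the factor is $1+O(1/\log\delta)$, and this is best possible. For regular graphs we deduce an asymptotic form of a heuristic of Isaev, McKay and Zhang, and we prove a conjecture of Srimani, Verstra\"ete and Yang that bounds the error by a weighted count of cycles.
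\end{abstract}

\section{Introduction}

Graphs in this paper may have loops and multiple edges unless they are called simple. Let $G$ have $n$ vertices, with positive even degrees $d_v$. An orientation of $G$ is \textit{Eulerian} if in-degree equals out-degree at each vertex; a loop can be oriented in two ways. Writing $\EO(G)$ for the number of Eulerian orientations, the \textit{residual entropy} of $G$ and Pauling's estimate~\cite{Pauling} for it are
\[
 \rho(G):=\frac1n\log\EO(G),\qquad
 \paul(G):=\frac1n\sum_v\biggl(\log\binom{d_v}{d_v/2}-\frac{d_v}2\log2\biggr).
\]
The inequality $\rho(G)\ge\paul(G)$ is due to Lieb and Wu~\cite{LW}; see also Schrijver~\cite{Schrijver}.

Isaev, McKay and Zhang~\cite{IMZ1} conjectured that $\rho(G)=\paul(G)+o(1)$ for simple graphs of growing degree. Hasheminezhad, Isaev, McKay and Zhang \cite[Theorem~2.1]{HIMZ} proved this for simple $d$-regular graphs that have $O(\mathrm e^{-\ell}d^{\ell-1}n)$ closed trails of each length $\ell$ up to $\omega(\log d)$. Li et al.~\cite{OPB} report a machine-generated proof for all simple regular graphs, assessed by automated reviewers.

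We ask how large the error $\rho(G)-\paul(G)$ actually is. Two answers have been proposed for $d$-regular graphs. The first uses the number $t(G)$ of spanning trees. With
\[
 \tau(G):=\frac1n\log t(G),\qquad \tau_d:=\log\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}},
\]
it is the heuristic
\begin{equation}\label{heuristic}
 \rho(G)-\paul(G)\approx\tfrac12\bigl(\tau_d-\tau(G)\bigr)
\end{equation}
of~\cite{IMZ1}. It is supported by experiments, and by the asymptotic formula of~\cite{IMZ} for good expanders with $d\gg\log^8n$. For general graphs, \cite{IMZ1} bounds $\rho(G)$ in terms of $\tau(G)$ with a loss of an additive constant.

The second answer uses the sum $\xi(G)$ of $(d-1)^{-|C|}$ over all cycles $C$ of $G$, including those of lengths 1 and~2. Srimani, Verstra\"ete and Yang~\cite{SVY} showed that $n(\rho(G)-\paul(G))\ge(d-1)\log\bigl(\frac d{d-1}\bigr)\xi(G)$, and proposed a converse.

\begin{conj}[{\cite[Conjecture 3]{SVY}}]\label{Conj}
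For each even $d\ge4$ there is a constant $c_d$ such that $n(\rho(G)-\paul(G))\le c_d\,\xi(G)$ for all $d$-regular graphs~$G$.
\end{conj}

We prove Conjecture~\ref{Conj}, with the optimal order of $c_d$, and show that the two sides of~\eqref{heuristic} are asymptotically equal whenever $G$ is connected and $d\to\infty$. Both results rest on a two-sided estimate for the error which needs no assumption on regularity, expansion or short closed trails.

\section{Main results}

Each edge consists of two \textit{half-edges}. A \textit{pairing} $P$ of $G$ matches the half-edges at each vertex in pairs, and so partitions the edges into a set $\calT(P)$ of closed trails. Closed trails have no distinguished start or direction. For a uniform random pairing $P$,
\[
 Z(G):=\exp\bigl(n(\rho(G)-\paul(G))\bigr)=\E2^{|\calT(P)|}.
\]
This known identity \cite[Theorem~5.1]{IMZ1} follows by counting the pairs formed by an Eulerian orientation and a pairing that matches incoming with outgoing half-edges. Define also
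\[
 h(G):=\E|\calT(P)|=\sum_T\,\prod_v\prod_{i=1}^{r_v(T)}\frac1{d_v-2i+1},
\]
where $T$ runs over all closed trails and $r_v(T)$ is the number of visits of $T$ to~$v$.

Both $\log Z$ and $h$ are additive over components, and are unchanged by subdividing edges. Apart from cycles, it is therefore enough to consider the classes $\calG_\delta$, for even $\delta\ge4$, of connected graphs whose degrees are even and at least~$\delta$. For such a graph put
\begin{equation}\label{Lambda}
 \Lambda(G):=\sum_v\log\frac{(d_v-1)^{d_v-1}}{d_v^{\,d_v-2}}
 -\log\sum_F\prod_{uw\notin F}\Bigl(1-\frac1{d_u}-\frac1{d_w}\Bigr),
\end{equation}
where $F$ runs over the spanning trees and $uw$ over the edges outside~$F$. If $G$ is $d$-regular, then
\begin{equation}\label{Lambdareg}
 \Lambda(G)=n(\tau_d-\tau(G))+\log\frac d{d-2}.
\end{equation}
All constants in this paper, including those implicit in $O(\cdot)$, are absolute.

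\begin{thm}\label{T:main}
There is a constant $C$ such that, for every even $\delta\ge4$ and every $G\in\calG_\delta$, the three numbers
\[
 n\bigl(\rho(G)-\paul(G)\bigr),\qquad h(G),\qquad \tfrac12\Lambda(G)
\]
are positive, and the ratio of any two of them is at most $1+C/\log\delta$.
\end{thm}

\begin{thm}\label{T:cycles}
If $G$ is $d$-regular with even $d\ge4$, then
\[
 n\bigl(\rho(G)-\paul(G)\bigr)=O(\xi(G)\log d).
\]
If $G$ is simple, the factor $\log d$ can be omitted. In particular, Conjecture~\ref{Conj} holds.
\end{thm}

The factor $\log d$ is needed for two vertices joined by $d$ edges, as the calculation in~\cite{SVY} shows. Theorem~\ref{T:main} is derived in Section~\ref{S:proof} from two lemmas, which are proved in Sections~\ref{S:split}--\ref{S:step}. Theorem~\ref{T:cycles} is proved in Section~\ref{S:cycles}. We record three consequences of Theorem~\ref{T:main}.

\begin{cor}\label{C:criterion}
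A sequence of graphs with positive even degrees satisfies $\rho(G)=\paul(G)+o(1)$ if and only if $h(G)=o(n)$. This is the case for all simple graphs whose minimum degree tends to infinity.
\end{cor}

Thus the sufficient condition on closed trails in \cite[Theorem~2.1]{HIMZ} is replaced by a necessary and sufficient one.

\begin{cor}\label{C:trees}
Uniformly over connected $d$-regular graphs with even $d\to\infty$,
\[
 \rho(G)-\paul(G)=\Bigl(\frac12+O\Bigl(\frac1{\log d}\Bigr)\Bigr)\bigl(\tau_d-\tau(G)\bigr).
\]
The order of the error term cannot be reduced, here or in Theorem~\ref{T:main}.
\end{cor}

\begin{cor}\label{C:product}
Let $G$ be a Cartesian product of $d/2$ cycles of arbitrary lengths at least~$4$, for example the hypercube $Q_d$. Then, uniformly as $d\to\infty$,
\[
 \rho(G)=\paul(G)+\frac{1+O(1/\log d)}{8d^2}.
\]
\end{cor}

\subsection{Proof of Theorem \ref{T:main}}\label{S:proof}

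We start from a version of the theorem with an additive error proportional to~$n$.

\begin{lemma}\label{L:additive}
There is a constant $C\ge1$ such that, for $G\in\calG_\delta$,
\begin{align}
 h(G)&\le(1+C/\log\delta)\log Z(G),\label{add1}\\
 \log Z(G)&\le(\tfrac12+C/\log\delta)\Lambda(G)+C\delta^{-1/16}n,\label{add2}\\
 \tfrac12\Lambda(G)&\le(1+C/\log\delta)h(G)+C\delta^{-1/16}n.\label{add3}
\end{align}
\end{lemma}

The additive error matters only if $n$ is large compared with $\Lambda(G)$ or $h(G)$. In that case we shrink $G$ at random while almost preserving all three quantities. We measure the size of $G$ by
\[
 \nu(G):=\sum_v\bigl(2-(\log d_v)^{-1/2}\bigr),
\]
which lies between $n$ and $2n$.

\begin{lemma}\label{L:step}
There are constants $x_*\in(0,1)$, $\delta_*$ and $C$ with the following property. Let $G\in\calG_\delta$ and $0<x\le x_*$, and suppose that $\min\{\Lambda(G),h(G)\}\le x\nu(G)$. Then there are numbers $b\ge0$, $\eps>0$, and a random graph $G'\in\calG_\delta$ with fewer edges than $G$, such that
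\[
 \nu(G')=\nu(G)-\eps,\quad \log Z(G)\le b+\log\E Z(G'),\quad h(G)=b+\E h(G'),
\]
and $Y:=\Lambda(G')-\Lambda(G)+2b$ satisfies the following.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $|\E Y|\le\eps x^{4/3}$.
\item If $\delta\ge\delta_*$ and $0\le\alpha\le1$, then $\log\E\exp(\alpha Y)\le\eps x^{4/3}$.
\item If $\delta=4$, $\Lambda(G)\le x\nu(G)$, $\alpha\ge1$ and $\alpha x\log(1/x)\le1$, then
\[
 \log\E\exp(\alpha Y)\le C\eps\bigl(\alpha x\log(1/x)\bigr)^2.
\]
\end{enumerate}
\end{lemma}

Clearly $h(G)\ge1$ and $Z(G)\ge2$, while $\Lambda(G)>0$ by Lemma~\ref{L:walks}(d). So it suffices to remove the last terms of \eqref{add2} and~\eqref{add3}, at the cost of increasing~$C$.

Call $(\alpha,\beta)$ \textit{admissible} if $\alpha\ge\frac12$ and $\log Z\le\alpha\Lambda+\beta\nu$ throughout $\calG_\delta$. Given such a pair, take $0<\beta'\le\beta$ and $0<x\le x_*$, and put $\alpha'=\alpha+(\beta-\beta')/x$. We claim that $(\alpha',\beta')$ is admissible, provided that Lemma~\ref{L:step} gives
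\begin{equation}\label{need}
 \log\E\exp(\alpha'Y)\le\eps\beta'\qquad\text{whenever }\Lambda(G)\le x\nu(G).
\end{equation}
Use induction on the number of edges. If $\Lambda(G)>x\nu(G)$, the new inequality follows from the old one. Otherwise, the induction hypothesis for $G'$ yields
\begin{align*}
 \log Z(G)&\le b+\alpha'(\Lambda(G)-2b)+\beta'(\nu(G)-\eps)+\log\E\exp(\alpha'Y)\\
 &\le\alpha'\Lambda(G)+\beta'\nu(G).
\end{align*}

Suppose that $\delta$ is large. Start from the pair given by~\eqref{add2}, and apply the claim for $i=1,2,\ldots$ with $x=2^{-i}x_*\delta^{-1/20}$ and $\beta'=x^{4/3}$. The increments of $\alpha$ sum to $O(\delta^{-1/80})$. Hence $\alpha$ stays below~1, and~\eqref{need} holds by Lemma~\ref{L:step}(b). In the limit, $\log Z\le(\frac12+O(1/\log\delta))\Lambda$.

The same iteration applies to~\eqref{add3}, for every $\delta\ge4$. Here the inequalities are $\frac12\Lambda\le\alpha h+\beta\nu$ with $\alpha\ge1$, and the case requiring induction is $h(G)\le x\nu(G)$. By Lemma~\ref{L:step}(a),
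\begin{align*}
 \tfrac12\Lambda(G)&=b+\tfrac12\E\Lambda(G')-\tfrac12\E Y\\
 &\le b+\alpha'(h(G)-b)+\beta'(\nu(G)-\eps)+\eps x^{4/3}\le\alpha'h(G)+\beta'\nu(G).
\end{align*}
Therefore $\frac12\Lambda\le(1+O(1/\log\delta))h$.

It remains to show that $\log Z=O(\Lambda)$ on $\calG_4$, which covers all bounded~$\delta$. By~\eqref{add2}, some pair $(C_1,C_1)$ with $C_1\ge1$ is admissible. Choose a small constant $\kappa>0$ and then a large integer~$i_0$. Put $\alpha_{i_0}=\beta_{i_0}=C_1$ and, for $i\ge i_0$,
\[
 \beta_{i+1}=\max\bigl\{\beta_i/3,\ \beta_i-\kappa\sqrt{\beta_i}/i\bigr\},\qquad
 \alpha_{i+1}=\alpha_i+2^i(\beta_i-\beta_{i+1}).
\]
The inequality $2^{-i}\alpha_i\le9\kappa\sqrt{\beta_i}/i$ holds for $i=i_0$. It persists, since it implies
\[
 2^{-i}\alpha_{i+1}\le\frac{10\kappa\sqrt{\beta_i}}i\le\frac{10\sqrt3\,\kappa\sqrt{\beta_{i+1}}}i\le\frac{18\kappa\sqrt{\beta_{i+1}}}{i+1}.
\]
With $x=2^{-i}$ we obtain $\alpha_{i+1}x\log(1/x)\le18\kappa\sqrt{\beta_{i+1}}$. For small enough $\kappa$, Lemma~\ref{L:step}(c) now gives~\eqref{need}, so all the pairs $(\alpha_i,\beta_i)$ are admissible.

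Whenever the second term in the maximum is used, $\sqrt{\beta_i}$ falls by at least $\kappa/(2i)$. As the harmonic series diverges, the first term is eventually used. This happens exactly when $i\sqrt{\beta_i}\le\frac32\kappa$, and that condition then holds for all later~$i$. Hence $\beta_i=O(3^{-i})$, and $\alpha_i$ has a finite limit. Letting $i\to\infty$ completes the proof. \qed

\subsection{Proofs of the corollaries}

For $G\in\calG_\delta$, each number $1/d_u+1/d_w$ is at most $2/\delta$, and their sum over the edges is~$n$. Expanding the logarithms in~\eqref{Lambda}, we get
\begin{equation}\label{Lambdarough}
 \Lambda(G)=\sum_v\log d_v-\log t(G)+O(n/\delta).
\end{equation}
We also use the expansion $\tau_d=\log d-\frac1{2d}-\frac1{2d^2}+O(d^{-3})$.

\begin{proof}[Proof of Corollary \ref{C:criterion}]
A cycle has $h=1$ and $Z=2$. Any other component is a subdivision of a graph in~$\calG_4$. So $\log Z(G)=\Theta(h(G))$ by Theorem~\ref{T:main}. For connected simple graphs of minimum degree at least $\delta$, Kostochka's bound~\cite{Kostochka} (see \cite[Section~3]{IMZ1}) states that $\log t(G)\ge\sum_v\log d_v-O(n\delta^{-1}\log^2\delta)$. The second assertion follows by applying~\eqref{Lambdarough} and Theorem~\ref{T:main} to each component.
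\end{proof}

\begin{proof}[Proof of Corollary \ref{C:trees}]
Since $\Lambda(G)$ is bounded away from zero, \eqref{Lambdareg} gives $n(\tau_d-\tau(G))=(1+O(1/d))\Lambda(G)$, and Theorem~\ref{T:main} applies. For sharpness take $K_n$ with $n$ odd. McKay~\cite{McKay} proved that
\[
 \EO(K_n)\sim\Bigl(\frac{2^{n+1}}{\pi n}\Bigr)^{(n-1)/2}n^{1/2}\mathrm e^{-1/2},
\]
so $\log Z(K_n)=\log n-\frac34+\frac12\log\frac\pi2+o(1)$. On the other hand, $t(K_n)=n^{n-2}$ gives $\frac12\Lambda(K_n)=\log n-\frac34+o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:product}]
A uniform random adjacency eigenvalue of $G$, divided by $d$, is distributed as $\mu=\frac2d\sum_i\cos\phi_i$. Here the angles $\phi_i$ are independent, and $\phi_i$ is uniform on the multiples of $2\pi/n_i$, where $n_i$ is the length of the $i$th cycle. By the Matrix Tree Theorem,
\[
 \tau(G)=\log d-n^{-1}\log(nd)+\E\bigl[\log(1-\mu);\,\mu\ne1\bigr].
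\]
We have $\E\mu=\E\mu^3=0$, $\E\mu^2=1/d$, $\E\mu^4=3/d^2+O(d^{-3})$ and $\E|\mu|^5=O(d^{-5/2})$. Conditioning on the first $i$ with $\phi_i\ne0$, and using $1-\mu\ge\frac2d(1-\cos\phi_i)$, shows that $\E[\log^2(1-\mu);\,\mu\ne1]=O(\log^2d)$. By the Hoeffding and Cauchy--Schwarz inequalities, the event $|\mu|>\frac12$ therefore contributes only $\exp(-\Omega(d))$. Taylor expansion now gives $\tau(G)=\log d-\frac1{2d}-\frac3{4d^2}+O(d^{-5/2})$, and we apply Corollary~\ref{C:trees}.
\end{proof}

\section{Splitting off a vertex}\label{S:split}

In this section we prove Lemma~\ref{L:additive}. The splitting operation is classical; it is used for lower bounds on $\EO(G)$ in \cite{Schrijver,SVY}. From now on $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ denote the Euclidean or operator norm, the Frobenius norm and the trace norm.

Let $X(d)$ be a sum of independent Bernoulli variables with parameters $1/(2i-1)$ for $1\le i\le d/2$. Fix the pairings at all vertices except a vertex $v$ of degree~$d$. They join the half-edges at $v$ in pairs. Exposing the pairing at $v$ one pair at a time shows that the number of closed trails through $v$ is distributed as $X(d)$, as in \cite[Lemma~3.2]{HIMZ}.

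Suppose that $v$ has $j$ loops, and put $m=d-2j$. For a pairing $\pi$ of the other $m$ edges at $v$, form $G_\pi$ by deleting $v$ and its loops and merging each pair into one edge. The remaining degrees are unchanged. Let $\pi$ be uniform, and let $\Pi$ be its $m\times m$ permutation matrix. Given the pairings away from $v$, the numbers of closed trails in $G$ and $G_\pi$ are distributed as $T_0+X(d)$ and $T_0+X(m)$, with the same number~$T_0$. Hence
\begin{equation}\label{split}
 h(G)=b_v+\E h(G_\pi),\qquad \log Z(G)=b_v'+\log\E Z(G_\pi),
\end{equation}
where
\[
 b_v=\sum_{m/2<i\le d/2}\frac1{2i-1},\qquad b'_v=\sum_{m/2<i\le d/2}\log\Bigl(1+\frac1{2i-1}\Bigr)\le b_v.
\]

\begin{lemma}\label{L:moments}
Let $A$ be a symmetric $m\times m$ matrix with $A\one=0$. Then $\E\tr(A\Pi)=-\tr A/(m-1)$, and both $\E(\tr(A\Pi))^2$ and $\E\tr(A\Pi A\Pi)$ are $O\bigl((\|A\|_F^2+(\tr A)^2)/m\bigr)$.
\end{lemma}
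\begin{proof}
The first formula is immediate. As the row sums vanish, the sum of $A_{ij}A_{kl}$ over distinct $i,j,k,l$ is
\[
 \Sigma=(\tr A)^2-4\sum_iA_{ii}^2+2\sum_{i\ne j}A_{ij}^2.
\]
The other two expectations are obtained by adding $\Sigma/((m-1)(m-3))$ to
\[
 \frac2{m-1}\sum_{i\ne j}A_{ij}^2\qquad\text{and}\qquad\frac1{m-1}\sum_{i\ne j}\bigl(A_{ii}A_{jj}+A_{ij}^2\bigr),
\]
respectively.
\end{proof}

\begin{lemma}\label{L:onevertex}
Let $G\in\calG_\delta$ and $n\ge2$. There are a vertex $v$ and pairings $\pi_1,\pi_2$ at $v$ such that $\log t(G_{\pi_i})=\log t(G)-\log m+O(m^{-1/8})$ for $i=1,2$, and
\begin{align*}
 \log Z(G)&\le\log Z(G_{\pi_1})+\tfrac12\log(d/m)+O(m^{-1/8}),\\
 h(G)&\ge h(G_{\pi_2})+\tfrac12\log(d/m)-O(m^{-1/8}).
\end{align*}
\end{lemma}
\begin{proof}
By Foster's theorem~\cite{Foster}, the effective resistances of the edges sum to $n-1$. Choose $v$ so that those of the edges at $v$ sum to at most~2. Let $L_v$ be the Laplacian with row and column $v$ deleted. Let $U$ be the matrix whose $m$ columns are the unit vectors of the far ends of the non-loop edges at~$v$. Since $L_v\one=U\one$, the positive semidefinite matrix $U\T L_v^{-1}U$ fixes~$\one$. Its diagonal entries are the effective resistances. Thus $K:=U\T L_v^{-1}U-\one\one\T/m$ is positive semidefinite, with $K\one=0$ and $\tr K\le1$.

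The Laplacian of $G_\pi$ is $L_v-U\Pi U\T$. Differentiating
\[
 \det(L_v-zU\Pi U\T)=t(G)\det(I-zU\T L_v^{-1}U\Pi)
\]
at $z=1$ gives
\[
 m\,t(G_\pi)=t(G)\det(I-N),\qquad N:=K^{1/2}\Pi K^{1/2}.
\]
Note also that $b_v$ and $b'_v$ both equal $\frac12\log(d/m)+O(1/m)$.

Suppose that $m$ exceeds a large constant. Call $\pi$ \textit{good} if $(\tr N)^2+\tr N^2\le m^{-1/4}$. Then $\log\det(I-N)=O(m^{-1/8})$. By Lemma~\ref{L:moments} and Markov's inequality, $\pi$ fails to be good with probability $O(m^{-3/4})$. Minkowski's inequality, applied to the average over the pairings away from $v$, gives
\[
 \frac{\E Z(G_\pi)^2}{(\E Z(G_\pi))^2}\le\frac{\E4^{X(m)}}{(\E2^{X(m)})^2}=O(m^{1/2}),
\]
and similarly $\operatorname{Var}h(G_\pi)\le\operatorname{Var}X(m)=O(\log m)$. By the Cauchy--Schwarz inequality, conditioning on $\pi$ being good changes $\log\E Z(G_\pi)$ and $\E h(G_\pi)$ by $O(m^{-1/8})$. So good pairings $\pi_1,\pi_2$ with the required properties exist, by~\eqref{split}.

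If $m$ is bounded, use Lemma~\ref{L:moments} to choose $\pi_1=\pi_2$ with $\tr N\le0$. As $\|N\|_*\le1$, the positive eigenvalues of $N$ sum to at most $\frac12$, so $\frac12\le\det(I-N)\le1$. Finally, $\log Z(G_\pi)$ and $h(G_\pi)$ vary by at most $m/2$ as $\pi$ varies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:additive}]
Since $\log(1+u)/u$ is decreasing,
\[
 b_v\le\frac{\E X(d)}{\log\E2^{X(d)}}\,b'_v\le(1+C/\log\delta)\,b'_v.
\]
Now~\eqref{add1} follows from~\eqref{split}, Jensen's inequality and induction on~$n$. Connectivity is not needed for this induction.

For~\eqref{add2}, apply Lemma~\ref{L:onevertex} repeatedly with~$\pi_1$. Let $m_v$ be the value of $m$ when $v$ is split off. The final one-vertex graph has $t=1$, and its $\log Z$ and $h$ are $\frac12\log d_v+O(1)$; put $m_v=1$ for its vertex. Write $\Sigma=\sum_v\log(d_v/m_v)$ and $R=\sum_vm_v^{-1/8}$. By~\eqref{Lambdarough},
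\[
 \Lambda(G)=\Sigma+O(R+n/\delta),\qquad \log Z(G)\le\tfrac12\Sigma+O(R).
\]
Separating the vertices with $m_v<\sqrt\delta$ shows that $R\le\delta^{-1/16}n+2\Sigma/\log\delta$. This proves~\eqref{add2} for large $\delta$, and $R\le n$ proves it for bounded~$\delta$. Using $\pi_2$ instead gives $h(G)\ge\frac12\Sigma-O(R)$, and hence~\eqref{add3}.
\end{proof}

\section{Non-backtracking walks}\label{S:walks}

In this section we express $\Lambda(G)$ through non-backtracking walks, and bound its sensitivity to a change at one vertex. Throughout, $G\in\calG_4$ has vertex set~$V$.

\subsection{Closed walks}

Let $\calH$ be the set of half-edges, and let $\calH_v$ and $\calH_W$ consist of those at $v$ and at a set $W\subseteq V$. Write $\bar e$ for the other half of the edge containing $e$, and identify half-edges with unit column vectors. Let $S$ be the permutation matrix of $e\mapsto\bar e$. Let $M$ and $Q$ be block diagonal, with blocks
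\[
 M_v=y_v(\one\one\T-I),\qquad Q_v=I-\one\one\T/d_v,\qquad\text{where } y_v:=\frac1{d_v-1}.
\]
Then $B:=SM$ is the transition matrix of the non-backtracking random walk, whose state is the half-edge along which it is about to leave. It is doubly stochastic, and
\begin{equation}\label{contract}
 \|M\phi\|^2\le\|\phi\|^2-\tfrac89\|Q\phi\|^2.
\end{equation}
If $B\phi=\phi$, then $Q\phi=0$ and $S\phi=\phi$, so $\phi$ is constant. Hence $B$ is irreducible. The \textit{weight} of a walk is the product of its transition probabilities.

For a doubly stochastic matrix $P$ of order $N$, the principal minors of $I-P$ of order $N-1$ have a common value $\theta(P)$. It is $1/N$ times the determinant of $I-P$ on $\one^\perp$, and it vanishes if $P$ is reducible. The next lemma is a form of the weighted Ihara formula~\cite{WF,Kempton}.

\begin{lemma}\label{L:ihara}
$\theta(B)=\exp(-\Lambda(G))$.
\end{lemma}
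\begin{proof}
Let $U$ be the $\calH\times V$ incidence matrix and $D=\operatorname{diag}(y_v)$. Let $\hat D$ be diagonal with entries $y_v$ on $\calH_v$, so that $M=UDU\T-\hat D$. The symmetric matrix
\[
 J=\begin{pmatrix}S+\hat D&U\\U\T&D^{-1}\end{pmatrix}
\]
has Schur complements $S-M=S(I-B)$ and $L=D^{-1}-U\T(S+\hat D)^{-1}U$. Its kernel is spanned by $g=(\one,-(I+D)\one)$. Put $r_{uw}=1-1/d_u-1/d_w$. An edge $uw$ contributes to $S+\hat D$ a $2\times2$ block of determinant $-(1+y_u)(1+y_w)r_{uw}$. The matrix $(I+D)L(I+D)$ has zero row sums, so its off-diagonal entries identify it as the Laplacian with conductances $1/r_{uw}$.

The adjugate of $J$ is a multiple of $gg\T$. Compare the absolute values of its diagonal entries at a half-edge and at a vertex, computing them from the respective Schur complements. By the Matrix Tree Theorem,
\[
 \theta(B)\prod_vy_v^{-1}=\prod_v(1+y_v)^{d_v-2}\sum_F\prod_{uw\notin F}r_{uw}.\qedhere
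\]
\end{proof}

Let $W\subseteq V$ be non-empty. For $e,f\in\calH_W$, let $(S_W)_{ef}$ be the probability that the walk leaving along $e$ next arrives in $W$ through~$f$. This matrix is stochastic, and it is symmetric by reversal of walks. Let $M_W$ be the restriction of $M$ to $\calH_W$. The walk watched only on $\calH_W$ has transition matrix $B_W:=S_WM_W$, and $I-B_W$ is a Schur complement of $I-B$. Thus
\begin{equation}\label{schur}
 \theta(B)=\zeta_W\,\theta(B_W),
\end{equation}
where $\zeta_W$ is the principal minor of $I-B$ on $\calH\setminus\calH_W$. The expansion $-\log\det(I-P)=\sum_{\ell\ge1}\tr P^\ell/\ell$ shows that $0<\zeta_W\le1$. It also shows that, for every $e\in\calH_W$,
\begin{equation}\label{loops}
 \Lambda(G)\ge\sum_{\ell\ge1}\frac1\ell\tr\bigl(B_W^{(e)}\bigr)^\ell,\qquad\text{with equality if }W=V,
\end{equation}
where $B_W^{(e)}$ is $B_W$ with row and column $e$ replaced by zeros.

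For irregular graphs, define $\xi(G)=\sum_C\prod_{v\in C}y_v$, the part of $h(G)$ that comes from cycles. Put $\sigma_W(k)=\sum_{\ell=1}^{2k}\tr B_W^\ell$.

\begin{lemma}\label{L:walks}
Suppose that all degrees in $W$ are at least $\delta'\ge4$. Let $k,\ell\ge1$, and put $\lambda=(\delta')^{-1/8}$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $\tr B^\ell\le2\ell^2\xi(G)\le2\ell^2h(G)$.
\item If $4k\le|\calH_W|$, then $\sigma_W(k)\le4k\Lambda(G)$.
\item $\|B_W^k\|_F^2\le\sum_{i=1}^{k-1}\lambda^{k-1-i}\tr B_W^{2i}+\frac43|W|\lambda^{k-1}$.
\item $\Lambda(G)$ is bounded below by a positive constant.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first repeated vertex $v$ of a closed walk marks off a segment that traverses a cycle~$C$. There are at most $\ell$ positions for this segment, and $2|C|\le2\ell$ choices of its start and direction. The transitions within it have weight $\prod_{u\in C-v}y_u$. The possible completions, which lead back to a given state in $\calH_v$, have total weight at most~$y_v$.

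(b) Average~\eqref{loops} over~$e$. A closed walk of length at most $2k$ avoids at least half of the states.

(c) We drop the subscript~$W$. Let $F_i=\|MB^i\|_F^2$, so that $F_0\le\frac43|W|$ and $\|B^k\|_F^2\le F_{k-1}$. Put $y=1/(\delta'-1)$. As $M_v^2=(1-y_v)M_v+y_vI$, we have $\frac23M\le M^2\le M+yI$ entrywise. The matrix $A=B^{i-1}S$ is symmetric with non-negative entries, so
\begin{align*}
 F_i=\tr(M^2AM^2A)&\le\tr(MAMA)+y\tr(AMA)+y\tr(AM^2A)\\
 &\le\tr B^{2i}+\tfrac52y\|MA\|_F^2\le\tr B^{2i}+\lambda F_{i-1}.
\end{align*}
Now iterate.

(d) Take $W=V$, $\delta'=4$ and $k=\lfloor|\calH|/4\rfloor\ge n$. Each power of $B$ has Frobenius norm at least~1. Summing (c) over the powers in $(k/2,k]$ and using (b) gives $k/2=O(k\Lambda(G)+k\lambda^{k/2})$. This settles all but finitely many graphs. For those, $\Lambda(G)>0$ by~\eqref{loops}, since one of the two directions of any cycle avoids the state~$e$.
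\end{proof}

\subsection{Changing the walk at one vertex}

Fix $v$, and write $d=d_v$, $y=y_v$ and $A=S_{\{v\}}$. Let $\calV$ be the space of vectors on $\calH_v$ with sum zero. Define
\[
 \Gamma:=A(I+yA)^{-1}Q_v,\qquad\text{so that }\|\Gamma\|\le\tfrac32.
\]
Replace the block $M_v$ by another symmetric stochastic matrix $M'$, and call the new transition matrix~$B'$. This changes neither $A$ nor $\zeta_{\{v\}}$. Since $M_v=-yI$ on $\calV$, \eqref{schur} gives
\begin{equation}\label{change}
 \frac{\theta(B')}{\theta(B)}=\frac{\det_\calV(I-AM')}{\det_\calV(I+yA)}=\det\bigl(I-\Gamma(M'+yI)\bigr).
\end{equation}

The next lemma shows that $\Gamma$ is small at most vertices if there are few \textit{short} closed walks. Given $W$ and $k\ge1$, put
\[
 H=\sum_{\ell=0}^{2k-1}B_W^\ell S_W,\qquad
 \mu_e=y_v\sum_{f\in\calH_v-e}H_{ef}\quad(e\in\calH_v),\qquad
 \eta_v=\sum_{e\in\calH_v}H_{ee}.
\]
The matrix $H$ is symmetric and has non-negative entries and row sums $2k$. Let $H_v$ be its block on~$\calH_v$.

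\begin{lemma}\label{L:gradient}
With $\lambda$ as in Lemma~\ref{L:walks}, there are numbers $\gamma_e\ge\mu_e$, for $e\in\calH_W$, whose sums $a_v:=\sum_{e\in\calH_v}\gamma_e$ satisfy
\[
 \sum_{v\in W}a_v\le3\sigma_W(k)+2|W|\lambda^{k-1},
\]
and such that, at every $v\in W$,
\[
 \Gamma=Q_vH_vQ_v+R,\qquad|R_{ef}|\le2\sqrt{\gamma_e\gamma_f},\qquad\|R\|_*\le2a_v.
\]
If $W=V$, then also $\sum_v\eta_v\le\frac32\sigma_V(k)$.
\end{lemma}
\begin{proof}
Again we drop the subscript~$W$. For $g\in\calV$, extended by zero, the limit $\phi=\lim_{z\uparrow1}\sum_\ell z^\ell B^\ell Sg$ exists by irreducibility and satisfies $\phi=S(g+M\phi)$. Following the walk until it first arrives at $v$ gives $\phi_v=A(g+M_v\phi_v)$ for the restriction $\phi_v$ to~$\calH_v$. Hence $Q_v\phi_v=\Gamma g$. So $\Gamma$ is the block on $\calH_v$ of the Abel sum of $\sum_{\ell\ge0}QB^\ell SQ$.

Put $w_e=\sum_{\ell\ge k}\|e\T QB^\ell\|^2$ and $\gamma_e=\mu_e+w_e$. The terms $2\ell$ and $2\ell+1$ of the series add up to $(QB^\ell)(S+BS)(QB^\ell)\T$, and $\|S+BS\|\le2$. Both bounds on $R$ follow by the Cauchy--Schwarz inequality. By~\eqref{contract},
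\[
 \tfrac89\|QB^\ell\|_F^2\le\|B^\ell\|_F^2-\|B^{\ell+1}\|_F^2,
\]
so $\sum_ew_e\le\frac98\|B^k\|_F^2$. Also $\sum_e\mu_e=\tr(HM)=\sigma_W(k)$. Lemma~\ref{L:walks}(c) now bounds $\sum_va_v$.

If $W=V$, then $S^2=I$ and $\tr S=\tr(BS)=0$. For $\ell\ge2$,
\[
 \tr(B^\ell S)=\tr(M^2B^{\ell-2}S)\le\tr B^{\ell-1}+\tfrac13\tr(B^{\ell-2}S).
\]
Summing over $\ell$ gives $\tr H\le\sigma_V(k)+\frac13\tr H$.
\end{proof}

Expanding $Q_vH_vQ_v$, we obtain, for all $e,f\in\calH_v$,
\begin{align}
 |\Gamma_{ef}|&=O\bigl(H_{ef}+\mu_e+\mu_f+\sqrt{\gamma_e\gamma_f}+(a_v+\eta_v)/d\bigr),\label{entry}\\
 \tr\Gamma&=(1-1/d)\eta_v+O(a_v).\label{trace}
\end{align}
If $a_v\le a$ and $\gamma_e\le8a/d$ for some number $a$, then $\sum_{f\in\calH_v-e}(H_{ef}+\mu_f)=O(a)$. In that case \eqref{entry} gives
\begin{equation}\label{row}
 \sum_{f\in\calH_v-e}\Gamma_{ef}^2=O\Bigl(a\min\Bigl\{a,\max_{f\in\calH_v-e}(H_{ef}+\mu_f)\Bigr\}+\frac{(a+\eta_v)^2}d\Bigr).
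\end{equation}

\section{Graphs with few closed trails}\label{S:step}

In this section we prove Lemma~\ref{L:step}. We take $x_*$ sufficiently small throughout. Put
\[
 s=\log(1/x),\qquad k=1+\lceil8s/\log\delta\rceil=O(s).
\]
Both $h(G)$ and $\Lambda(G)$ are bounded away from zero, so $n=\Omega(1/x)$. In particular, $n\ge4k$.

Apply Lemma~\ref{L:gradient} with $W=V$ and $\delta'=\delta$, noting that $\lambda^{k-1}\le x$. By Lemma~\ref{L:walks}(a,b), we have $\sum_v(a_v+\eta_v)\le an/4$, where, for a suitable constant $C'$,
\[
 a:=\begin{cases}C'kx,&\text{if }\Lambda(G)\le x\nu(G);\\ C'k^3x,&\text{otherwise.}\end{cases}
\]
In either case $ka$ is small. Write $d(\bar e)$ for the degree of the vertex at~$\bar e$, so that $\sum_{e\in\calH}1/d(\bar e)=n$. Call $v$ \textit{typical} if
\[
 a_v+\eta_v\le a\qquad\text{and}\qquad\sum_{e\in\calH_v}1/d(\bar e)\le4.
\]
At least $n/2$ vertices are typical.

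Let $v$ be typical, with degree $d$ and $j$ loops. The entries of $H_v$ sum to at most~$da$. A half-edge $e$ of a loop has $H_{e\bar e}\ge1$, so $2j\le da$. If $e\in\calH_v$ is not in a loop, then $S_{ef}=0$ for $f\in\calH_v$, and the entries in row $e$ of $B$ are at most $1/(d(\bar e)-1)$. Therefore
\begin{equation}\label{maxentry}
 H_{ef}\le\frac{2k}{d(\bar e)-1}\qquad(f\in\calH_v).
\end{equation}

\subsection{Vertices of degree $\delta$}\label{S:case1}

If $d=\delta$, take $G'=G_\pi$ and $b=b_v$, as in~\eqref{split}. Here $\eps\ge1$ and $m=d-2j\ge d/2$.

Let $\calV_0$ consist of the vectors in $\calV$ that vanish on loops. It is invariant under~$A$. On its orthogonal complement in $\calV$, the eigenvalues of $A$ are $1$ and $-1$, each with multiplicity~$j$. Let $\Gamma_0$ be the $m\times m$ matrix that agrees with $\Gamma$ on $\calV_0$ and annihilates~$\one$.

Delete the loops at $v$ and use $\Pi$ in place of~$M_v$. The resulting walk never visits $\calH_v$ twice in a row, and watched outside $\calH_v$ it is the non-backtracking walk on~$G_\pi$. So the two walks have the same $\theta$, namely $m^{-1}\zeta_{\{v\}}\det_{\calV_0}(I-A\Pi)$. As in~\eqref{change}, its ratio to $\theta(B)$ is
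\begin{equation}\label{ratio}
 \frac dm\,(1-y^2)^{-j}\det(I-N),\qquad N:=\Gamma_0(\Pi+yI).
\end{equation}

The matrix $\Gamma_0$ is obtained by centring the rows and columns of the non-loop block of $H_v+R$. By~\eqref{maxentry}, that block of $H_v$ has entries $O(k/d)$. Their sum is at most $da$, and $\|R\|_*\le2a$. It follows that
\begin{gather*}
 \|\Gamma_0\|_F=O\bigl(\min\{\sqrt{ka},da\}\bigr),\qquad \tr\Gamma_0=O(a),\\
 \tr(\Gamma_0\Pi)=O(\min\{k,da\}).
\end{gather*}
In particular, $\|N\|\le\frac12$. So~\eqref{ratio} is positive and $G_\pi$ is connected. Also $2b-\log(d/m)+j\log(1-y^2)=O(j/d^2)=O(a^2)$, whence
\[
 Y=\tr N+\tfrac12\tr N^2+O\bigl(a^2+\|\Gamma_0\|_F^3\bigr).
\]
By Lemma~\ref{L:moments}, $\E\tr N=\bigl(y-\frac1{m-1}\bigr)\tr\Gamma_0=O(a^2)$. Moreover, $\tr N^2=\tr(\Gamma_0\Pi\Gamma_0\Pi)+O(\|\Gamma_0\|_F^2/d)$, so the same lemma gives
\[
 |\E Y|+\E Y^2=O\bigl(a^2+\|\Gamma_0\|_F^2/d+\|\Gamma_0\|_F^3\bigr).
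\]
Multiplying the two bounds on $\|\Gamma_0\|_F$ to estimate the middle term, we conclude that
\begin{equation}\label{general}
 |Y|=O(k),\qquad|\E Y|+\E Y^2=O\bigl(\eps(ka)^{3/2}\bigr).
\end{equation}
If $\delta=4$, we have the better bounds
\begin{equation}\label{sharp}
 |Y|=O(a),\qquad|\E Y|+\E Y^2=O(\eps a^2).
\end{equation}

\subsection{Vertices of larger degree}\label{S:case2}

If $d>\delta$, we split off just one pair. Choose $e\in\calH_v$ such that
\begin{equation}\label{choose}
 e\text{ is not in a loop},\qquad\gamma_e+H_{ee}\le8a/d,\qquad d(\bar e)\ge d/32.
\end{equation}
Each of these conditions excludes at most $d/8$ half-edges. Take $f$ uniformly from $\calH_v-e$. Form $G'$ by deleting $e$ and $f$ and joining $\bar e$ to~$\bar f$. This amounts to exposing the partner of $e$ in the random pairing, so $Z(G)=\E Z(G')$ and $h(G)=\E h(G')$. Thus $b=0$, and $\eps\ge1/(d\log^{3/2}d)$ by the mean value theorem.

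As before, the walk on $G'$ has the same $\theta$ as the walk $B'$ in~\eqref{change}, where $M'$ exchanges $e$ and $f$ and is the usual block on the other $d-2$ half-edges. Note that $\E M'=M_v$. Put $y'=1/(d-3)$ and $z=y-y'=O(d^{-2})$. On $\calV$ we have $M'+yI=zI+\Delta$, where
\[
 \Delta=Q_v\bigl((1+y')(ef\T+fe\T)+2y'(ee\T+ff\T)\bigr)Q_v,\qquad\E\Delta=-zQ_v.
\]
With $\Gamma'=(I-z\Gamma)^{-1}\Gamma$, the ratio~\eqref{change} becomes
\[
 \det(I-z\Gamma)\det(I-\Gamma'\Delta)=\det(I-z\Gamma)\,(1-p+q).
\]
Here, since $\Delta$ has rank at most two,
\begin{align*}
 p&=\tr(\Gamma'\Delta)=2(1+y')\Gamma'_{ef}+2y'(\Gamma'_{ee}+\Gamma'_{ff}),\\
 q&=O\bigl((\Gamma'_{ef})^2+|\Gamma'_{ee}\Gamma'_{ff}|\bigr).
\end{align*}

We have $\|\Gamma\|_*=O(da)$ and $\|\Gamma\|\le\frac32$. So $\|z\Gamma\|_*$ and $\|\Gamma'-\Gamma\|_*$ are $O(a/d)$, and
\[
 -\log\det(I-z\Gamma)=z\tr\Gamma'+O(a^2/d^2)=-\E p+O(a^2/d^2).
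\]
By \eqref{entry} and~\eqref{choose}, we have $\Gamma_{ee}=O(a/d)$, $\Gamma_{ef}=O(a)$ and $\sum_f|\Gamma_{ff}|=O(a)$. Hence $p=O(|\Gamma_{ef}|+a/d)=O(a)$ and $q=O(a^2)$. The ratio is therefore positive, so $G'$ is connected, and
\[
 Y=p-\E p+O\bigl(p^2+|q|+a^2/d^2\bigr).
\]
Averaging over $f$, we obtain
\begin{equation}\label{pair}
 |Y|=O(a),\qquad|\E Y|+\E Y^2=O\Bigl(\frac1d\sum_{f\in\calH_v-e}\Gamma_{ef}^2+\frac{a^2}{d^2}\Bigr).
\end{equation}
Finally, $\mu_f\le2ky$, and $H_{ef}=O(k/d)$ by \eqref{maxentry} and~\eqref{choose}. So~\eqref{row} gives
\begin{equation}\label{rowglobal}
 \sum_{f\in\calH_v-e}\Gamma_{ef}^2=O\bigl(a\min\{a,k/d\}\bigr).
\end{equation}
Since $\min\{a,k/d\}\le(ka/d)^{1/2}$ and $d^{-3/2}=O(\eps)$, the bounds~\eqref{general} hold in this case too.

\subsection{Proof of Lemma \ref{L:step}}

For any typical vertex, \eqref{general} gives $|\E Y|+\E Y^2=O(\eps s^6x^{3/2})$, which proves~(a). If $\delta$ is large enough, then $|Y|=O(k)$ implies $\exp|Y|=O(x^{-1/12})$. Part~(b) now follows from the inequality $\exp u\le1+u+u^2\exp|u|$.

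In part~(c) we have $a=\Theta(sx)$, so by the same inequality it suffices to obtain~\eqref{sharp}. This needs a more careful choice of $v$ and~$e$. There is an integer $i\ge1$ such that, with $\delta'=2^{2^i}$, the set $W$ of typical vertices with $\delta'\le d_v<(\delta')^2$ has size at least $n/(4i^2)$. Apply Lemma~\ref{L:gradient} a second time, to this $W$ and $k'=1+\lceil8s/\log\delta'\rceil$, and mark the resulting quantities with primes. Since $|\calH_W|\ge\delta'|W|\ge n\ge4k'$, Lemma~\ref{L:walks}(b) shows that $\sum_{v\in W}a'_v=O(k'xn)$. Choose $v\in W$ with $a'_v\le a'$, where $a'=O(i^2k'x)$.

If $d=4$, then~\eqref{sharp} was proved in Section~\ref{S:case1}. Otherwise choose $e$ satisfying both~\eqref{choose} and $\gamma'_e\le8a'/d$. By~\eqref{pair}, it is enough to show that
\begin{equation}\label{goal}
 \sum_{f\in\calH_v-e}\Gamma_{ef}^2=O\bigl(s^2x^2/\log^{3/2}d\bigr).
\end{equation}
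If $\log d>2s$, then $1/d\le xd^{-1/2}$, and~\eqref{goal} follows from~\eqref{rowglobal}. Suppose that $\log d\le2s$. Then $k'=O(s/\log d)$ and $2^i=O(\log d)$, so $(a')^2=O(s^2x^2/\log^{3/2}d)$. The matrix $\Gamma$ does not depend on $W$, so the two versions of~\eqref{trace} give $\eta'_v=O(a+a')$. The primed version of~\eqref{row} now bounds the left side of~\eqref{goal} by $O((a')^2+a^2/d)$, as required. \qed

\section{Cycles in regular graphs}\label{S:cycles}

In this section we prove Theorem~\ref{T:cycles}. We may assume that $G$ is connected. By Theorem~\ref{T:main}, it suffices to bound $\Lambda(G)$. Write $y=1/(d-1)$ and $\xi=\xi(G)$, and let $\xi_\ell$ be the contribution to $\xi$ of the cycles of length~$\ell$. Fix a half-edge $e_0$ and put $B_0=B^{(e_0)}$, so that
\begin{equation}\label{Lsum}
 \Lambda(G)=\sum_{e\in\calH}\sum_{\ell\ge1}\frac1\ell(B_0^\ell)_{ee}
\end{equation}
by~\eqref{loops}. Very long walks are controlled by the method of Nash~\cite{Nash}.

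\begin{lemma}\label{L:nash}
$(B_0^\ell)_{ee}=O(\ell^{-1/4})$.
\end{lemma}
\begin{proof}
Let $\phi\ge0$ be a non-zero vector with sum at most~1 that vanishes at~$e_0$. Put $\phi'=B_0\phi$, $\chi=\phi+\phi'$ and $\eta=\|\phi\|^2-\|B_0^2\phi\|^2$. By~\eqref{contract}, the vectors $Q\phi$, $Q\phi'$ and $B\phi-\phi'$ have squared norm $O(\eta)$. Hence so do $S\phi-\phi'$, $S\chi-\chi$ and $Q\chi$.

Let $u=\max_e\chi(e)$, so $u\ge\|\phi\|^2$. Follow the half-edges of a path in $G$ from a maximum of $\chi$ to~$e_0$. The squared increments of $\chi$ along it sum to $O(\eta)$. As $\chi$ has sum at most~2, it falls to $u/2$ or below within $4/u$ steps. So $\eta=\Omega(u^3)=\Omega(\|\phi\|^6)$. Iterating gives $\|B_0^\ell e\|^2=O(\ell^{-1/2})$.
\end{proof}

Let $q_\ell(e)=\|e\T B^\ell\|^2$, the probability that two independent walks from $e$ are in the same state after $\ell$ steps. It is non-increasing in $\ell$, and $q_1(e)=y$. Put $u_\ell(e)=q_\ell(e)+q_\ell(\bar e)$. Since $B\T=SBS$, we have $\|B^\ell e\|^2=q_\ell(\bar e)$. By the Cauchy--Schwarz inequality,
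\begin{equation}\label{CS}
\begin{aligned}
 \max\{(B^j)_{ef},(B^j)_{fe}\}&\le\sqrt{y\,u_r(e)}&&\quad(j>r),\\
 (B^j)_{ee}&\le u_r(e)&&\quad(j\ge2r).
\end{aligned}
\end{equation}

Write $q_\ell(e)=y^\ell+q^*_\ell(e)$, where $q^*_\ell(e)$ comes from pairs of distinct walks. Remove the common initial and final states of such a pair. What remains of the first walk, followed by the reverse of what remains of the second, is a closed non-backtracking walk of some length $2i<2\ell$. It has $\ell-i$ possible positions, and the removed states can be chosen in at most $(d-1)^{\ell+1-i}$ ways. Together with Lemma~\ref{L:walks}(a), this gives
\begin{equation}\label{pairs}
 \sum_eq^*_\ell(e)\le\sum_{i=1}^{\ell-1}(\ell-i)y^{\ell-1-i}\tr B^{2i}=O(\ell^2\xi).
\end{equation}

Fix a large constant $\ell_0$ such that $4\cdot3^{1-\lfloor\ell/3\rfloor}\le\ell^{-40}$ for all $\ell\ge\ell_0$. Let $T_e$ be the least $\ell\ge\ell_0$ with $u_{\lfloor\ell/3\rfloor}(e)>y\ell^{-20}$. It is finite because $q_\ell(e)\ge1/|\calH|$, and $T_e=T_{\bar e}$.

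\begin{lemma}\label{L:sparse}
$\displaystyle\sum_e\sum_{\ell_0\le\ell<T_e}\frac1\ell\bigl((B^\ell)_{ee}+q_\ell^*(e)\bigr)=O(\xi)$.
\end{lemma}
\begin{proof}
Fix $\ell\ge\ell_0$. Put $r=\lfloor\ell/3\rfloor$ and $\calD=\{f:u_r(f)>y\ell^{-6}\}$. This set is closed under $f\mapsto\bar f$. By~\eqref{pairs} and the choice of $\ell_0$, we have $|\calD|=O(\ell^8\xi/y)$.

First consider walks that meet~$\calD$. If $T_e>\ell$, then~\eqref{CS} bounds all entries in row $e$ and column $e$ of $B^j$ by $y\ell^{-10}$, for $j\ge\ell/2$. Since $B$ is doubly stochastic, for each $f$ and $0\le j\le\ell$ both of the sums
\[
 \sum_{e:\,T_e>\ell}(B^j)_{ef}(B^{\ell-j})_{fe},\qquad
 \sum_{e:\,T_e>\ell}\sum_g(B^j)_{ef}(B^{\ell-j})_{fg}(B^\ell)_{eg}
\]
are at most $y\ell^{-10}$. So the closed walks and pairs of walks that start at such an $e$ and meet $\calD$ have total weight $O(\ell|\calD|y\ell^{-10})=O(\xi/\ell)$.

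Next consider closed walks of a length $s\in[\ell,2\ell]$ that avoid~$\calD$. Those that go once around a cycle have total weight $2s\xi_s$. Any other has a cyclic segment that traverses a cycle $C$ with $|C|\le s/2$. This segment has weight $y^{|C|-1}$, and by~\eqref{CS} its completions have total weight at most $y\ell^{-3}$. There are at most $s^2$ choices of its position, start and direction. So the total weight of these closed walks is at most $2s\xi_s+O(\xi/\ell)$.

The first inequality of~\eqref{pairs} remains valid when both sides are restricted to walks avoiding~$\calD$. We use the last estimate for $i\ge\ell/2$, and Lemma~\ref{L:walks}(a) for $i<\ell/2$. Altogether,
\[
 \frac1\ell\sum_{e:\,T_e>\ell}\bigl((B^\ell)_{ee}+q_\ell^*(e)\bigr)
 =O\Bigl(\frac\xi{\ell^2}+\xi_\ell+\sum_{i<\ell}(\ell-i)3^{i-\ell}\xi_{2i}\Bigr).
\]
Summing over $\ell$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cycles}]
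Put $u(e)=u_{\lfloor T_e/3\rfloor}(e)$, so that $u(e)>yT_e^{-20}$. The terms of~\eqref{Lsum} with $\ell<T_e$ sum to $O(\xi)$, by Lemmas \ref{L:walks}(a) and~\ref{L:sparse}. For $\ell\ge T_e$, we have $(B_0^\ell)_{ee}=O(\min\{u(e),\ell^{-1/4}\})$ by~\eqref{CS} and Lemma~\ref{L:nash}. Consequently,
\begin{equation}\label{last}
 \Lambda(G)=O\Bigl(\xi+\sum_eu(e)\log(dT_e)\Bigr).
\end{equation}

We claim that $\sum_eu(e)\log T_e=O(\xi)$. If $T_e\ge\ell_0^2$, then monotonicity and the choice of $\ell_0$ give
\[
 q_\ell^*(e)+q_\ell^*(\bar e)\ge u(e)-2y^\ell\ge\tfrac12u(e)\qquad\text{for }\sqrt{T_e}\le\ell\le T_e/3.
\]
The sum of $1/\ell$ over this range is $\Omega(\log T_e)$, so these half-edges contribute $O(\xi)$ by Lemma~\ref{L:sparse}. If $T_e<\ell_0^2$, the same inequality holds for $\ell=\lfloor T_e/3\rfloor$, which is bounded. These half-edges contribute $O(\xi)$ by~\eqref{pairs}. This proves the claim, and~\eqref{last} gives $\Lambda(G)=O(\xi\log d)$.

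If $G$ is simple, the entries of $B^2$ are at most $y^2$, so $yT_e^{-20}<u(e)\le2y^2$. Then $\log d=O(\log T_e)$ for every $e$, and~\eqref{last} gives $\Lambda(G)=O(\xi)$.
\end{proof}

\end{document}
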